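\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defini}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Diss}{Diss}

\begin{document}

\title[Thin films with contact-line friction and hysteresis]{Analysis of a one dimensional thin-film model with contact-line friction and hysteresis.\\ Existence of weak solutions and long time behaviour}
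\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a viscous drop on a solid which resists the motion of the contact line. The height solves the thin-film equation between two contact points, whose speeds depend monotonically on the contact angles. For all data of finite energy and all slip exponents $n<3$, we construct a global weak solution in which this law holds pointwise at almost every time. Rate-independent hysteresis is also treated, in energetic form. The construction uses minimizing movements with a linear term in the metric, an idea introduced by Merlet, Venel and Zurek for a corrosion model, together with a H\"older bound on the slope up to the contact points. We then prove that no dry patch forms under Navier slip and that hysteresis drives every solution to a pinned parabolic cap. In complete wetting with strong friction, we establish the spreading law and the limit profile that Giacomelli, Gnann and Peschka obtained by formal asymptotics.
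\end{abstract}

\maketitle

\tableofcontents

The symbols used most often are gathered below.

\subsection*{Index of Notation}
\begin{itemize}
\item[$I,\ L$] The interval $(X_-,X_+)$ between the contact points, and its length.
\item[$V_\pm,\ p_\pm$] Outward speeds and absolute slopes at the contact points, see~\eqref{Vp}.
\item[$m,\ n$] Mobility and slip exponent, see (H1).
\item[$\alpha,\ R$] Wetting energy and contact-line dissipation potential, see (H2).
\item[$E,\ \Psi$] Dirichlet energy and surface energy, see~\eqref{Psi}.
\item[$\Abb$] Admissible states, see~\eqref{Abb}.
\item[$\beta,\ \D,\ \K$] H\"older exponent, model dissipation and regular profiles, see~\eqref{betaD}.
\item[$U_h,\ \pi_I$] Primitive of $h$ and parabolic cap on $I$, see Subsection~\ref{ss.not}.
\item[$\mu,\ \dd,\ \F_\sigma$] Weight, distance and functional of one time step, see~\eqref{mud}, \eqref{F}.
\end{itemize}

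\section{Introduction}

A drop of liquid on a solid seldom meets it at the angle given by Young's law. Defects of the surface hold the contact line in place while the angle stays between a receding and an advancing value. Once the line moves, the angle depends on its speed~\cite{Du}. Flat drops are described by the thin-film equation together with a law relating speed and angle. Such laws go back to Greenspan~\cite{Gr}, Hocking~\cite{Ho} and Ehrhard and Davis~\cite{ED}, and Ren and E derived a general class of them from thermodynamics~\cite{RE}. The outcome is a degenerate free boundary problem of fourth order, with no comparison principle.

Most of the analysis concerns a \emph{constant} angle. Zero-angle solutions have been studied since~\cite{BF,BBD}. For a nonzero angle, global weak solutions were obtained by Otto for linear mobility~\cite{Ot}, and with weaker forms of the angle condition for other mobilities in~\cite{BGK,Me}. Perturbative well-posedness is proved for instance in~\cite{Kn,GLN}, and uniqueness is studied in~\cite{TC}.

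Much less is known when the angle depends on the motion. The closest result is due to Chiricotto and Giacomelli~\cite{CG}. For a prototypical friction law they construct global weak solutions, as limits of approximations which satisfy the law pointwise. To our knowledge it has remained open whether the law can hold pointwise for a global solution of the actual problem. The obstacle is that the law involves the trace of the slope at a point where the equation degenerates, whereas the energy only bounds the slope in $L^2$. The long time behaviour is open as well. In complete wetting it was analysed by formal asymptotics and numerically by Giacomelli, Gnann and Peschka~\cite{GGP}, who also proved the existence of self-similar solutions in a critical case. For hysteresis, existence results are available for quasistatic drops, in which the flow of the liquid is neglected~\cite{AD,FKP1,FKP2}. We know of none for the thin-film equation.

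We approach these questions through an idea of Merlet, Venel and Zurek~\cite{MVZ}. Building on~\cite{PP}, they solve a corrosion model by minimizing movements on pairs made of a density and an interface position. Their metric contains a transport term, a quadratic term for the interface, and a \emph{linear} term. The linear term charges the mass exchanged at the boundary, and it produces a boundary condition with two thresholds. If one charges the displacement of the contact points instead, the two thresholds become the receding and the advancing angle. Minimizing also over the positions of these points makes the contact-line law exact at each time step.

Our aim is to show that this law survives in the limit, for general mobilities and general monotone laws, and then to describe the solutions for large times.

\subsection{Presentation of the model}

The drop occupies the interval $I(t)=(X_-(t),X_+(t))$ of length $L(t)$. Its height $h(x,t)$ is nonnegative and is extended by $0$ outside $I(t)$. We write $X=(X_-,X_+)$ and
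\begin{equation}\label{Vp}
V_\pm:=\pm\dot X_\pm,\qquad p_\pm(t):=|\pt_xh(X_\pm(t),t)|,
\end{equation}
where the derivative is taken from inside $I(t)$. The model reads
\begin{subequations}\label{P}
\begin{align}
\pt_th+\pt_x\big(m(h)\pt_x^3h\big)&=0&&\text{in }I(t),\label{Pa}\\
h=0,\qquad h^{-1}m(h)\pt_x^3h&=\dot X_\pm&&\text{at }x=X_\pm(t),\label{Pb}\\
\tfrac12p_\pm^2-\alpha&\in\pt R(V_\pm),\label{Pc}\\
(h(0),X(0))&=(h^0,X^0).
\end{align}
\end{subequations}
Here $\pt R$ is the subdifferential of $R$. We make the following assumptions on the parameters.
\begin{itemize}
\item[(H1)] The mobility $m$ is continuous on $[0,\infty)$ and positive on $(0,\infty)$, with $m(0)=0$. For some $n\in(1/2,3)$ we have $\liminf_{r\downarrow0}m(r)/r^n>0$.
\item[(H2)] We have $\alpha\ge0$. The function $R:\R\to[0,\infty)$ is convex and vanishes exactly at $0$. One of the following holds:
\begin{itemize}
\item[(K)] \emph{kinetic law:} $R(v)/|v|\to\infty$ as $|v|\to\infty$;
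\item[(RI)] \emph{rate-independent law:} $R(v)=\theta|v|$ with $\theta>0$.
\end{itemize}
\end{itemize}
Since $n$ may be increased in (H1), all the mobilities $r^k$ and $r^3+br^k$ with $0<k<3$ and $b>0$ are allowed. Navier slip corresponds to $k=2$.

The basic example is $R(v)=\theta|v|+\lambda v^2/2$. For $\lambda>0$, condition~\eqref{Pc} becomes
\[
\lambda V_\pm=\big(\tfrac12p_\pm^2-\alpha-\theta\big)_+-\big(\alpha-\theta-\tfrac12p_\pm^2\big)_+ .
\]
A contact point is thus pinned while $p_\pm^2/2$ stays in $[\alpha-\theta,\alpha+\theta]$. The choice $\theta=0$ gives linear contact-line friction, and $\lambda=0$ gives (RI).

More generally, (K) contains every law $V_\pm=g(p_\pm)$ where $g$ is continuous, nondecreasing and unbounded on $[0,\infty)$ and vanishes at some point $p_*$. To see this, set $\alpha=p_*^2/2$, extend $s\mapsto g(\sqrt{2(\alpha+s)})$ with slope one to $s<-\alpha$, and let $R$ be the Legendre transform of the primitive which vanishes at $0$.

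\subsection{Evolution of the surface energy}

The energy of a state is
\begin{equation}\label{Psi}
\Psi(h,X):=E(h)+\alpha(X_+-X_-),\qquad E(h):=\frac12\int_\R (h')^2 .
\end{equation}
Consider a sufficiently regular solution of~\eqref{Pa}--\eqref{Pb}. At the contact points we have $\pt_th=-\dot X_\pm\pt_xh$, and two integrations by parts give
\begin{equation}\label{formal}
\frac{d}{dt}\Psi(h,X)=-\int_{I(t)}m(h)(\pt_x^3h)^2\,dx-\sum_\pm\big(\tfrac12p_\pm^2-\alpha\big)V_\pm .
\end{equation}
Under~\eqref{Pc}, each term of the sum is at least $R(V_\pm)$, with equality in case (RI). The corresponding formal gradient structure is discussed in~\cite{Pe,GGP}. We set
\[
\Diss(s,t):=\sum_\pm\int_s^tR(V_\pm)\ \text{ in case (K)},\qquad
\Diss(s,t):=\theta\sum_\pm\Var(X_\pm;[s,t])\ \text{ in case (RI)}.
\]

\subsection{Notion of weak solution and main results}

We fix the mass $M>0$ and define
\begin{equation}\label{Abb}
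\Abb:=\Big\{(h,X):\ X_-<X_+,\ h\in H^1(\R),\ h\ge0,\ h=0\text{ outside }(X_-,X_+),\ \int_\R h=M\Big\}.
\end{equation}
With $n$ as in (H1), let
\begin{equation}\label{betaD}
\beta:=\frac{3-n}{n+2}\in(0,1),\qquad \D(h):=\int_{\{h>0\}}h^n(h''')^2 .
\end{equation}
For a bounded open interval $I$, we call $\K(I)$ the set of functions $h\ge0$ which vanish outside $I$ and satisfy $h_{|\ov I}\in C^{1,\beta}(\ov I)$, $h\in H^3_\loc(\{h>0\})$ and $\D(h)<\infty$. For such functions the slopes $p_\pm$ are classical one-sided derivatives, and $h'=0$ at each zero of $h$ in $I$.

\begin{defini}\label{def}
A pair $(h,X)$ is a global weak solution of~\eqref{P} if it has the following properties.
\begin{enumerate}[(a)]
\item The function $h$ is continuous on $\R\times[0,\infty)$, $(h(t),X(t))\in\Abb$ for all $t\ge0$, and $(h(0),X(0))=(h^0,X^0)$. Moreover $X_\pm\in W^{1,1}_\loc([0,\infty))$ in case (K), and $X_\pm$ has locally bounded variation in case (RI).
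\item On $\Pos:=\{(x,t):t>0,\ h(x,t)>0\}$ we have $\pt_x^3h\in L^2_\loc(\Pos)$. The flux $J:=m(h)\pt_x^3h\,\mathbf 1_\Pos$ belongs to $L^2(\R\times(0,\infty))$, and $\pt_th+\pt_xJ=0$ in the sense of distributions in $\R\times(0,\infty)$.
\item For almost every $t$ we have $h(t)\in\K(I(t))$ and
\[
\tfrac12p_\pm^2(t)-\alpha\in\pt R(V_\pm(t))\ \text{ in case (K)},\qquad
\big|\tfrac12p_\pm^2(t)-\alpha\big|\le\theta\ \text{ in case (RI)}.
\]
\item For $s=0$ and for almost every $s>0$, we have for all $t>s$
\begin{equation}\label{EI}
\Psi(h(t),X(t))+\int_s^t\!\!\int_{\{h>0\}}m(h)(\pt_x^3h)^2+\Diss(s,t)\le\Psi(h(s),X(s)).
\end{equation}
\end{enumerate}
\end{defini}

The equation in (b) is tested across the contact points, which is the usual weak form of the second condition in~\eqref{Pb}.

In case (RI), conditions (c) and (d) are the stability condition and the energy inequality customary for rate-independent systems. For a regular solution they imply~\eqref{Pc}. Indeed, \eqref{formal} and~\eqref{EI} show that the time integral of $\sum_\pm[\theta|V_\pm|-(p_\pm^2/2-\alpha)V_\pm]$ is nonpositive, while each bracket is nonnegative by (c).

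Our main result is the following.

\begin{theo}\label{th.ex}
Assume \emph{(H1)} and \emph{(H2)}. For every $(h^0,X^0)\in\Abb$, problem~\eqref{P} has a global weak solution.
\end{theo}

The next three theorems apply to every global weak solution. The first one shows that, under Navier slip, $I(t)$ is really the wetted region.

\begin{theo}\label{th.dry}
Assume moreover that $m(r)/r^2$ stays between two positive constants as $r\downarrow0$, and that $h^0>0$ in $(X^0_-,X^0_+)$. Then, for every $t\ge0$, the support of $h(t)$ is an interval on which $h(t)>0$ almost everywhere. This interval equals $\ov{I(t)}$ for every $t$ in case \emph{(K)}, and for almost every $t$ in case \emph{(RI)} if $\alpha>\theta$.
\end{theo}

\begin{theo}\label{th.pin}
Assume that $R(v)\ge\theta|v|$ for some $\theta>0$ and all $v$. Then $X_\pm(t)$ have finite limits $X^\infty_-<X^\infty_+$ as $t\to\infty$, and in $H^1(\R)$
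\[
h(t)\longrightarrow 6ML_\infty^{-3}\big((x-X_-^\infty)(X_+^\infty-x)\big)_+,\qquad L_\infty:=X_+^\infty-X_-^\infty .
\]
The limit slope $p_\infty:=6M/L_\infty^2$ satisfies $p_\infty^2/2-\alpha\in\pt R(0)$.
\end{theo}

Finally we consider complete wetting with a power law. For $\kappa,q>0$ we take
\begin{equation}\label{power}
\alpha=0,\qquad R(v)=\frac{q\,\kappa^{-2/q}}{2(q+2)}|v|^{1+2/q},\qquad\text{so that~\eqref{Pc} reads}\quad V_\pm=\kappa p_\pm^q .
\end{equation}

\begin{theo}\label{th.spread}
Assume~\eqref{power} with $q\ge(n+3)/2$, and let $\gamma:=1/(2q+1)$.
\begin{enumerate}[(a)]
\item There exists $C>0$ such that $C^{-1}t^\gamma\le L(t)\le Ct^\gamma$ for $t\ge1$.
\item If $q>(n+3)/2$, then as $t\to\infty$
\[
\pm X_\pm(t)\sim\tfrac12(\Lambda t)^\gamma,\qquad \Lambda:=2\kappa(2q+1)(6M)^q,
\]
and the profile $y\mapsto L(t)\,h(X_-(t)+L(t)y,t)$ converges to $6My(1-y)$ in $H^1(0,1)$.
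\end{enumerate}
\end{theo}

The friction exponent of~\cite{GGP} is $2/q$. Hence (b) proves the leading order asymptotics predicted there in the whole regime of strong friction, for arbitrary data and for the version of the law without receding fronts. Point (a) also gives the predicted rate in the balanced case. For example, the cubic law $V_\pm=\kappa p_\pm^3$ of~\cite{ED} with Navier slip yields the Tanner-type law $L(t)\sim(14\kappa(6M)^3t)^{1/7}$.

\subsection{Discussion of the scope of the results}

We make no claim of uniqueness. Outside the setting of Theorem~\ref{th.dry}, we do not exclude that $h$ vanishes on a part of $I(t)$. The film then meets this part with zero slope, and~\eqref{Pc} is imposed at $X_\pm$ only. In case (RI) the direction of motion is controlled through~\eqref{EI} and not pointwise. The spreading rate for $q<(n+3)/2$ is not addressed.

\subsection{A few words about the proofs}

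Section~\ref{s.step} studies one time step. As in~\cite{MVZ}, the unknown is the pair $(h,X)$ and the boundary condition comes from optimality. We replace the Wasserstein distance by a weighted $H^{-1}$ distance with frozen and regularised mobility, in the spirit of~\cite{GJL}. Minimizing movements for quasistatic drops with friction appear in~\cite{GK}.

The source of compactness is Proposition~\ref{p.holder}, which bounds the slope in $C^{0,\beta}$ up to the contact points by the dissipation. It plays the role that Bernis' inequalities~\cite{Be} play for zero angle. We prove it by a blow-up argument of the type used by Simon for Schauder estimates~\cite{Si}.

Section~\ref{s.ex} passes to the limit in the scheme. Section~\ref{s.dry} localises the entropy of~\cite{BF}, in particular with respect to the mass coordinate. Section~\ref{s.long} deals with large times.

\subsection{Notation and conventions}\label{ss.not}

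Primes denote derivatives of functions of one variable, and $[\,\cdot\,]_\beta$ is the H\"older seminorm on the interval under consideration. We write $U_h(x):=\int_{-\infty}^xh$. The parabolic cap of mass $M$ on $I=(X_-,X_+)$ is
\[
\pi_I(x):=6ML^{-3}\big((x-X_-)(X_+-x)\big)_+ .
\]
Its slope at the endpoints is $6M/L^2$ in absolute value. Since $\pi_I''$ is constant in $I$, every $(h,X)\in\Abb$ satisfies
\begin{equation}\label{pyth}
E(h)=6M^2L^{-3}+E(h-\pi_I).
\end{equation}

Let $\Psi^0:=\Psi(h^0,X^0)$. For $(h,X)\in\Abb$ we have $\|h\|_\infty^{3/2}\le\frac32M^{1/2}\|h'\|_2$. Hence there exist $A,c>0$ such that
\begin{equation}\label{A}
\Psi(h,X)\le\Psi^0\quad\Longrightarrow\quad h\le A,\quad L\ge M/A,\quad m(h)\ge c\,h^n .
\end{equation}
By (H2) we may also assume that $R(v)\ge c(|v|-1)$. The constants $c,C$ may change from line to line, and they never depend on the time step.

\section{The optimisation problem for one time step}\label{s.step}

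\subsection{Definition of one step of the scheme}

We fix $\tau\in(0,1]$ and a state $(\bar h,\bar X)\in\Abb$ with $\Psi(\bar h,\bar X)\le\Psi^0$. We set
\begin{equation}\label{mud}
\mu:=m(\bar h)+\tau^{1/16},\qquad \dd(h)^2:=\int_\R\frac{(U_h-U_{\bar h})^2}{\mu}.
\end{equation}
In this section $V_\pm$ stands for $\pm(X_\pm-\bar X_\pm)/\tau$. For $0<\sigma\le\tau$, we minimize over $\Abb$ the functional
\begin{equation}\label{F}
\F_\sigma(h,X):=\Psi(h,X)+\frac{\dd(h)^2}{2\sigma}+\tau\sum_\pm R(V_\pm).
\end{equation}
The scheme uses $\sigma=\tau$, and smaller values of $\sigma$ only serve in the energy estimate. In the basic example,
\[
\tau R(V_\pm)=\theta|X_\pm-\bar X_\pm|+\frac\lambda{2\tau}|X_\pm-\bar X_\pm|^2,
\]
which is the combination of a linear and a quadratic term found in~\cite{MVZ}.

\subsection{Existence and regularity of minimizers}

\begin{prop}\label{p.min}
The functional $\F_\sigma$ has a minimizer. Every minimizer $(h,X)$ satisfies
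\begin{equation}\label{close}
\Psi(h,X)\le\Psi(\bar h,\bar X),\qquad\|h-\bar h\|_\infty\le C\tau^{1/8},\qquad h^n\le C\mu .
\end{equation}
Moreover $h\in C^{1,1}(\ov I)\cap C^3(\{h>0\})$, and the flux $J:=(U_{\bar h}-U_h)/\sigma$ satisfies
\begin{equation}\label{flux}
J=\mu h'''\quad\text{on }\{h>0\}.
\end{equation}
In particular $h\in\K(I)$.
\end{prop}

\begin{proof}
\textit{Step 1. Existence and bounds.} We may restrict the search to states with $\F_\sigma\le\F_\sigma(\bar h,\bar X)=\Psi(\bar h,\bar X)$. For those, $X$ is bounded because $R(v)\ge c(|v|-1)$, $h$ is bounded in $H^1$, and $L\ge M/A$. A minimizing sequence therefore has a limit point in $\Abb$, which is a minimizer by lower semicontinuity.

Since $\mu\le C$, the function $g:=U_h-U_{\bar h}$ satisfies $\|g\|_2^2\le C\tau$ and $\|g''\|_2\le C$. The interpolation inequality
\begin{equation}\label{GN}
\|g'\|_\infty\le C\|g\|_2^{1/4}\|g''\|_2^{3/4}
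\end{equation}
gives the second bound in~\eqref{close}. Then $h^n\le C(\bar h^n+\tau^{n/8})\le C\mu$, by~\eqref{A} and $n>1/2$.

\smallskip\noindent
\textit{Step 2. The obstacle problem.} Let $P$ be a primitive of $J/\mu$. For $\varphi\in C_c^\infty(I)$ with zero mean, the derivative of $\F_\sigma$ in the direction $\varphi$ is
\[
\int h'\varphi'-\int\frac J\mu\,U_\varphi=\int (h'\varphi'+P\varphi)=:\mathcal L(\varphi).
\]
Fix $\varphi_0\in C_c^\infty(\{h>0\})$ with $\int\varphi_0=1$, and choose the constant in $P$ so that $\mathcal L(\varphi_0)=0$. Let $\varphi\in C_c^\infty(I)$ be nonnegative or supported in $\{h>0\}$. Then $h+s(\varphi-\varphi_0\int\varphi)$ is admissible for small $s>0$, so $\mathcal L(\varphi)\ge0$. Hence
\[
h''\le P\ \text{ in }I,\qquad h''=P\ \text{ on }\{h>0\}.
\]
As $P\in C^1$, the second relation gives~\eqref{flux}.

The first relation shows that $h$ is semiconcave in $I$. At a zero $x\in I$ of $h$ we thus have $0\ge h'(x^-)\ge h'(x^+)\ge0$. So $h$ is differentiable throughout $I$, and hence of class $C^1$ there. Its derivative vanishes on the zero set and is $\|P\|_\infty$-Lipschitz on each component of $\{h>0\}$. Therefore $h'$ is Lipschitz on $I$ and
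\begin{equation}\label{hP}
h''=P\,\mathbf 1_{\{h>0\}}\quad\text{almost everywhere in }I .
\end{equation}
Finally, $\D(h)\le C\int J^2/\mu<\infty$ by~\eqref{close} and~\eqref{flux}.
\end{proof}

\subsection{Behaviour of the minimizers at the contact points}

\begin{prop}\label{p.angle}
Every minimizer of $\F_\sigma$ satisfies $\frac12p_\pm^2-\alpha\in\pt R(V_\pm)$.
\end{prop}

\begin{proof}
By symmetry we only treat $X_+$. Let $\xi(x):=(x-X_-)/L$. For small $|s|$, set $T_s(x):=x+s\xi(x)$ and $h_s:=(1+s/L)^{-1}h\circ T_s^{-1}$. Then $(h_s,(X_-,X_++s))\in\Abb$ and
\[
E(h_s)=(1+s/L)^{-3}E(h),\qquad U_{h_s}=U_h\circ T_s^{-1}.
\]
Since $U_h\in C^1(\R)$, the function $a(s):=E(h_s)+\dd(h_s)^2/(2\sigma)$ is differentiable at $0$, with
\[
a'(0)=-\frac3LE(h)+\int_IP'h\,\xi .
\]
We integrate by parts and use~\eqref{hP}, recalling that $h'=0$ on the zero set of $h$ in $I$:
\[
\int_IP'h\,\xi=-\int_Ih''h'\xi-\frac1L\int_Ih''h=-\frac12p_+^2+\frac3{2L}\int_I(h')^2 .
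\]
Hence $a'(0)=-p_+^2/2$. The function $s\mapsto a(s)+\alpha s+\tau R(V_++s/\tau)$ is minimal at $0$. Taking its two one-sided derivatives gives the inclusion.
\end{proof}

\subsection{The energy estimate}

A direct comparison with $(\bar h,\bar X)$ yields only half of the bulk dissipation. We recover the other half with a discrete version of De Giorgi's variational interpolation~\cite[Chapter~3]{AGS}. For $i\ge0$, let $\sigma_i:=\tau(1+\tau)^{-i}$ and let $(h_i,X_i)$ minimize $\F_{\sigma_i}$.

\begin{prop}\label{p.DG}
We have
\[
\min\F_\tau+\frac1{2(1+\tau)}\sum_{i\ge1}(\sigma_{i-1}-\sigma_i)\int_{\{h_i>0\}}\mu\,(h_i''')^2\le\Psi(\bar h,\bar X).
\]
\end{prop}

\begin{proof}
Let $\phi_i:=\min\F_{\sigma_i}\le\Psi(\bar h,\bar X)$. Using $(h_i,X_i)$ as a competitor for $\F_{\sigma_{i-1}}$, we get
\[
\phi_i-\phi_{i-1}\ge\frac{\dd(h_i)^2}2\Big(\frac1{\sigma_i}-\frac1{\sigma_{i-1}}\Big)
=\frac{\sigma_{i-1}-\sigma_i}{2(1+\tau)}\,\frac{\dd(h_i)^2}{\sigma_i^2}.
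\]
By~\eqref{flux}, $\dd(h_i)^2/\sigma_i^2\ge\int_{\{h_i>0\}}\mu(h_i''')^2$. It remains to sum over $i\ge1$.
\end{proof}

\subsection{H\"older bounds on the slope}

The results of this subsection hold for any function of $\K(I)$. We will use the identities $(n+2)(1+\beta)=5$ and $(n+2)(2+\beta)=n+7$.

\begin{prop}\label{p.holder}
There exists $C=C(n)$ such that every $h\in\K(I)$ of mass $M$ satisfies
\begin{equation}\label{holder}
[h']_\beta\le C\big(\D(h)^{1/(n+2)}+ML^{-2-\beta}\big).
\end{equation}
\end{prop}

\begin{proof}
Both sides are homogeneous of degree one in $h$, and both are invariant under the scaling $h\mapsto r^{-1-\beta}h(r\,\cdot)$. We may thus take $I=(0,1)$. If the estimate fails, there are $h_k\in\K(I)$ with
\[
[h_k']_\beta=1,\qquad\D(h_k)\to0,\qquad\int h_k\to0 .
\]

\smallskip\noindent
\textit{Step 1. Blow-up.} Each $h_k'$ vanishes somewhere, so $(h_k)$ is precompact in $C^1([0,1])$. Its limit points are nonnegative with zero mass, hence $\|h_k'\|_\infty\to0$. Pick $x_k<x_k+r_k$ in $[0,1]$ such that $|h_k'(x_k+r_k)-h_k'(x_k)|\ge r_k^\beta/2$. Then $r_k\to0$. We define
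\[
u_k(x):=r_k^{-1-\beta}h_k(x_k+r_kx)\quad\text{on}\quad I_k:=[-x_k/r_k,(1-x_k)/r_k]\supset[0,1].
\]
We have $\D(u_k)\to0$, the integral being taken over $I_k$. We continue $u_k$ outside $I_k$ by its tangent lines at the endpoints, so that $[u_k']_\beta=1$ on $\R$.

Let $\ell_k$ be the tangent line of $u_k$ at $0$. Up to extraction, $I_k$ converges to a closed unbounded interval $I_\infty\supset[0,1]$, whose interior we call $O$. Also $u_k-\ell_k\to v$ in $C^1_\loc(\R)$, where
\[
[v']_\beta\le1,\qquad|v'(1)-v'(0)|\ge1/2 .
\]
We shall prove that $v$ is affine on $O$, which is a contradiction. Two facts are used.
\begin{enumerate}[(i)]
\item If $u_k\ge c>0$ on an open interval contained in $I_k$ for large $k$, then $u_k'''\to0$ in $L^2$ there. So $v$ is a polynomial of degree at most two on this interval.
\item Since $\beta<1$, such a polynomial is affine if its derivative has a finite $\beta$-seminorm on an unbounded interval.
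\end{enumerate}

\smallskip\noindent
\textit{Step 2. The case where $(\ell_k)$ is unbounded.} Along a subsequence, $N_k:=|\ell_k(0)|+|\ell_k'|\to\infty$ and $u_k/N_k$ converges locally uniformly to a nonzero affine function. This function is nonnegative on $O$, hence positive on $O$. Thus $u_k\to\infty$ locally uniformly in $O$. By (i) and (ii), $v$ is affine on $O$.

\smallskip\noindent
\textit{Step 3. The case where $(\ell_k)$ is bounded.} Along a subsequence, $u_k\to u$ in $C^1_\loc(\R)$, and $u-v$ is affine. We have $u\ge0$ on $I_\infty$, and $u=0$ at the finite endpoint of $I_\infty$ if there is one. Moreover $u'=0$ at each zero of $u$ in $O$. If $u\equiv0$ on $O$, we are done.

Otherwise, let $Q$ be a component of $\{u>0\}\cap O$. By (i), $u$ is a polynomial of degree at most two on $Q$. If $Q$ were bounded, $u$ would have simple zeros at both ends of $Q$. This is impossible, because one of these ends lies in $O$. So $Q$ is unbounded, and $u$ is affine on $Q$ by (ii). An endpoint of $Q$ in $O$ would be a double zero of this positive affine function, which is absurd. Hence $Q=O$ and $v$ is affine on $O$.
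\end{proof}

\begin{coro}\label{c.rigid}
For every $\eps>0$ there exists $\omega=\omega(\eps,n)>0$ such that, for $h\in\K(I)$ of mass $M>0$,
\[
\D(h)\le\omega M^{n+2}L^{-n-7}\quad\Longrightarrow\quad\sup_I|h'-\pi_I'|\le\eps ML^{-2}.
\]
\end{coro}

\begin{proof}
By scaling we take $I=(0,1)$ and $M=1$. Let $\D(h_k)\to0$. By~\eqref{holder}, a subsequence converges in $C^1([0,1])$ to a function $h\ge0$ of mass one, which vanishes at $0$ and $1$. As in (i) above, $h$ is a quadratic polynomial on each component of $\{h>0\}$. It has simple zeros at both ends of such a component, so these ends cannot lie in $(0,1)$. Hence $h=\pi_I$, and the claim follows by contradiction.
\end{proof}

\section{Existence of weak solutions to~\eqref{P}}\label{s.ex}

\subsection{Definition of the scheme and uniform estimates}

Fix $\tau\in(0,1]$. Given $(h^k,X^k)$, we apply Section~\ref{s.step} with $(\bar h,\bar X)=(h^k,X^k)$, and we let $(h^{k+1},X^{k+1})$ be a minimizer of $\F_\tau$. By~\eqref{close} the energy does not increase, so the construction continues for all $k\ge0$.

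For $t\in(k\tau,(k+1)\tau]$ we set $(h_\tau,X_\tau)(t):=(h^{k+1},X^{k+1})$. We denote by $\mu_\tau(t)$, $J_\tau(t)$, $V_{\tau,\pm}(t)$ and $p_{\tau,\pm}(t)$ the weight, the flux, the speeds and the slopes of this step. We also set $(h_\tau,X_\tau)(0):=(h^0,X^0)$. Finally, $\tilde h_\tau(k\tau+\sigma)$ denotes, for $\sigma\in(\sigma_i,\sigma_{i-1}]$, the function $h_i$ of Proposition~\ref{p.DG} associated with the same step.

Summing the inequalities of Proposition~\ref{p.DG}, we obtain for $0\le k\le l$
\begin{multline}\label{DEI}
\Psi(h^l,X^l)+\int_{k\tau}^{l\tau}\Big[\sum_\pm R(V_{\tau,\pm})+\frac12\int_\R\frac{J_\tau^2}{\mu_\tau}
+\frac1{2(1+\tau)}\int_{\{\tilde h_\tau>0\}}\mu_\tau(\pt_x^3\tilde h_\tau)^2\Big]dt\\
\le\Psi(h^k,X^k).
\end{multline}
Together with~\eqref{close}, \eqref{flux} and $\mu_\tau\le C$, this gives
\begin{equation}\label{unif}
\sup_t\|\pt_xh_\tau(t)\|_2+\int_0^\infty\Big[\sum_\pm R(V_{\tau,\pm})+\|J_\tau\|_2^2+\D(h_\tau)\Big]dt\le C .
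\end{equation}
By the definition of $J_\tau$, it follows that $\|U_{h_\tau(t)}-U_{h_\tau(s)}\|_2\le C(|t-s|+\tau)^{1/2}$. Using~\eqref{GN} and~\eqref{close}, we deduce
\begin{equation}\label{time}
\|h_\tau(t)-h_\tau(s)\|_\infty\le C(|t-s|+\tau)^{1/8},\qquad\|\tilde h_\tau(t)-h_\tau(t)\|_\infty\le C\tau^{1/8}.
\end{equation}

\subsection{Compactness of $\{(h_\tau,X_\tau)\}$}

\begin{prop}\label{p.comp}
There exist a sequence $\tau\downarrow0$, a pair $(h,X)$ satisfying Definition~\ref{def}\emph{(a)}, and $J\in L^2(\R\times(0,\infty))$ such that:
\begin{enumerate}[(a)]
\item $X_\tau(t)\to X(t)$ for every $t\ge0$;
\item $h_\tau\to h$, $\tilde h_\tau\to h$ and $\mu_\tau\to m(h)$, uniformly on $\R\times(0,T)$ for every $T$;
\item $J_\tau\to J$ weakly in $L^2(\R\times(0,\infty))$;
\item in case \emph{(K)}, $V_{\tau,\pm}\to\pm\dot X_\pm$ weakly in $L^1(0,T)$ for every $T$.
\end{enumerate}
\end{prop}

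\begin{proof}
By~\eqref{unif} and $R(v)\ge c(|v|-1)$, the variation of $X_\tau$ on $[0,T]$ is at most $C(1+T)$. Helly's theorem gives (a).

In case (K), the functions $V_{\tau,\pm}$ are equi-integrable on $(0,T)$ because $R$ is superlinear. We obtain (d), and $X_\pm\in W^{1,1}_\loc$, by passing to the limit in
\[
\pm(X_{\tau,\pm}(t)-X^0_\pm)=\int_0^{\tau\lceil t/\tau\rceil}V_{\tau,\pm}.
\]

For $t\le T$, the functions $h_\tau(t)$ are supported in a fixed compact set and are bounded in $H^1$. Then (b) follows from~\eqref{time} and the Arzel\`a--Ascoli argument, and (c) follows from~\eqref{unif}. The conditions defining $\Abb$ pass to the limit, since $L_\tau(t)\ge M/A$.
\end{proof}

\subsection{Proof that the limit solves the thin-film equation}

\begin{prop}\label{p.eq}
The limit satisfies Definition~\ref{def}\emph{(b)}. Moreover, for $0\le s<t$, both
\[
\int_{s+\tau}^t\!\int_\R\frac{J_\tau^2}{\mu_\tau}\qquad\text{and}\qquad\int_{s+\tau}^t\!\int_{\{\tilde h_\tau>0\}}\mu_\tau(\pt_x^3\tilde h_\tau)^2
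\]
have a lower limit at least equal to $\int_s^t\int_{\{h>0\}}m(h)(\pt_x^3h)^2$.
\end{prop}

\begin{proof}
The piecewise affine interpolation in time of $(h^k)$ has time derivative $-\pt_xJ_\tau$. By~\eqref{time} it converges to $h$, so $\pt_th+\pt_xJ=0$.

Let $S$ be a bounded measurable subset of $\{h=0\}$. By~\eqref{DEI} we have $\iint_SJ_\tau^2\le C\sup_S\mu_\tau\to0$. Hence $J=0$ almost everywhere on $\{h=0\}$.

Now let $W$ be an open set with compact closure in $\Pos$. For small $\tau$, the functions $h_\tau$, $\tilde h_\tau$ and $\mu_\tau$ are bounded below by a positive constant on $W$. By~\eqref{flux} and~\eqref{DEI}, $\pt_x^3h_\tau=J_\tau/\mu_\tau$ and $\pt_x^3\tilde h_\tau$ are bounded in $L^2(W)$. They converge weakly to $\pt_x^3h$, and therefore $J=m(h)\pt_x^3h$ in $W$. The last assertion follows from weak lower semicontinuity, by letting $W$ exhaust $\Pos\cap(\R\times(s,t))$.
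\end{proof}

\subsection{Proof that the limit satisfies the contact-line law}

\begin{lem}\label{l.good}
Let $t>0$, and assume that $\D(h_\tau(t))$ is bounded along a subsequence. Then $h(t)\in C^{1,\beta}(\ov{I(t)})$, and along this subsequence
\[
p_{\tau,\pm}(t)\to p_\pm(t),\qquad\Psi(h_\tau(t),X_\tau(t))\to\Psi(h(t),X(t)).
\]
\end{lem}

\begin{proof}
The lengths $L_\tau(t)$ converge to $L(t)>0$. By Proposition~\ref{p.holder}, the functions $y\mapsto h_\tau(X_{\tau,-}(t)+L_\tau(t)y,t)$ are bounded in $C^{1,\beta}([0,1])$. They converge uniformly to $h(X_-(t)+L(t)y,t)$, hence also in $C^1([0,1])$.
\end{proof}

By~\eqref{unif} and Fatou's lemma, Lemma~\ref{l.good} applies to almost every $t$, with a subsequence which depends on $t$.

\begin{prop}\label{p.law}
The limit satisfies Definition~\ref{def}\emph{(c)}.
\end{prop}

\begin{proof}
Lemma~\ref{l.good}, Proposition~\ref{p.eq}, \eqref{A} and Fubini's theorem show that $h(t)\in\K(I(t))$ for almost every $t$. In case (RI), Proposition~\ref{p.angle} gives $|p_{\tau,\pm}^2/2-\alpha|\le\theta$, and Lemma~\ref{l.good} concludes the proof. We now assume (K) and omit the index $\pm$.

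\smallskip\noindent
\textit{Step 1. Convergence of the slopes in measure.} Fix $N,T>0$. By Lemma~\ref{l.good}, for almost every $t$,
\[
\mathbf 1_{\{\D(h_\tau(t))\le N\}}\min\big(1,|p_\tau(t)-p(t)|\big)\longrightarrow0
\]
along the whole sequence. By dominated convergence, the integral of this function over $(0,T)$ tends to $0$. On the other hand, $|\{t:\D(h_\tau(t))>N\}|\le C/N$ by~\eqref{unif}. As $N$ is arbitrary, $p_\tau\to p$ in measure on $(0,T)$. After a further extraction, $p_\tau\to p$ almost everywhere.

\smallskip\noindent
\textit{Step 2. Passage to the limit in the inclusion.} By Egorov's theorem, $(0,T)$ is covered, up to a null set, by countably many sets $S$ on which $p$ is bounded and $p_\tau\to p$ uniformly. For $w\in\mathbb Q$ and a measurable set $S'\subset S$, Proposition~\ref{p.angle} gives
\[
\int_{S'}\Big[R(V_\tau)+\big(\tfrac12p_\tau^2-\alpha\big)(w-V_\tau)\Big]dt\le|S'|\,R(w).
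\]
By Proposition~\ref{p.comp}(d) and the convexity of $R$, this inequality holds for $(V,p)$ as well. Since $S'$ is arbitrary, for almost every $t$ we have
\[
R(w)\ge R(V(t))+\big(\tfrac12p(t)^2-\alpha\big)(w-V(t))\quad\text{for all }w\in\mathbb Q .
\]
By continuity of $R$, this is~\eqref{Pc}.
\end{proof}

\subsection{Proof of the main result, Theorem~\ref{th.ex}}

Only Definition~\ref{def}(d) remains to be checked. Let $s=0$, or let $s>0$ be a time to which Lemma~\ref{l.good} applies. In the second case we work along the corresponding subsequence. For $t>s$, we write~\eqref{DEI} with $k=\lceil s/\tau\rceil$ and $l=\lceil t/\tau\rceil$.

The right hand side converges to $\Psi(h(s),X(s))$. On the left, the lower limit of $\Psi(h^l,X^l)$ is at least $\Psi(h(t),X(t))$. By Proposition~\ref{p.eq}, each of the two bulk terms provides half of the integral in~\eqref{EI}.

In case (K), the lower limit of the remaining term is at least $\Diss(s,t)$, by convexity. In case (RI) this term equals $\theta\sum_\pm\Var(X_{\tau,\pm};[s,t])$, and the variation is lower semicontinuous under pointwise convergence. This proves~\eqref{EI} and the theorem.\qed

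\section{Absence of dry patches under Navier slip}\label{s.dry}

In this section $(h,X)$ is a global weak solution and the assumptions of Theorem~\ref{th.dry} hold. Thus $cr^2\le m(r)\le Cr^2$ on $[0,A]$. We write $U(x,t):=U_{h(t)}(x)$, so that $\pt_tU=-J$. The entropy density is
\[
G(r):=\int_r^A\!\!\int_s^A\frac{d\sigma}{m(\sigma)}\,ds\ \ge0,\qquad\text{with }G(0)=+\infty .
\]

\subsection{A localised entropy estimate}

\begin{prop}\label{p.entropy}
Let $\chi\in C^\infty(\R^2)$ and $z(x,t):=\chi(x,U(x,t))$. Assume that for each $t\in[t_0,t_1]$ the function $z(t)$ has compact support in $I(t)$. If $\int z^4G(h)\,dx$ is finite at time $t_0$, then it is finite at time $t_1$.
\end{prop}

\begin{proof}
All the integrals below are taken over bounded sets, on which $z$ and $\pt_xz$ are bounded.

\smallskip\noindent
\textit{Step 1. Chain rule.} Let $\Phi:=\chi^4$, evaluated at $(x,U)$, and let $\Gamma\in C^2([0,A])$. Then
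\begin{equation}\label{chain}
\Big[\int\Phi\,\Gamma(h)\,dx\Big]_{t_0}^{t_1}
=\int_{t_0}^{t_1}\!\!\int J\Big(\Phi\,\Gamma''(h)\pt_xh+\pt_1\Phi\,\Gamma'(h)+\pt_2\Phi\,\big(h\Gamma'(h)-\Gamma(h)\big)\Big).
\end{equation}
Indeed, if $h$, $U$ and $J$ are mollified in $x$, this follows from $\pt_tU=-J$, $\pt_th=-\pt_xJ$ and an integration by parts. The mollification can be removed because $h$ is continuous and $J,\pt_xh\in L^2$.

For $\delta\in(0,1)$ let $f(r):=r/(r+\delta)$. We choose $\Gamma$ such that
\[
\Gamma''=\min(j,f/m),\qquad\Gamma(A)=\Gamma'(A)=0 .
\]
Then $0\le\Gamma\le G\le C(1+|\log r|)$ and $|\Gamma'|\le C/r$. So $m^{1/2}(|\Gamma'|+\Gamma)\le C$, uniformly in $j$ and $\delta$. Since $m(h)^{1/2}\pt_x^3h\in L^2(\Pos)$, the terms of~\eqref{chain} containing $\pt_1\Phi$ or $\pt_2\Phi$ are bounded independently of $j$ and $\delta$.

The remaining integrand is dominated by $C\delta^{-1}m(h)^{1/2}|\pt_x^3h|\,|\pt_xh|$, which is integrable. As $j\to\infty$, its integral converges to $\int_{t_0}^{t_1}Q(t)\,dt$, where
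\[
Q(t):=\int_{\{h(t)>0\}}z^4f(h)\,\pt_xh\,\pt_x^3h\,dx .
\]

\smallskip\noindent
\textit{Step 2. Upper bound on $Q$.} Fix a time at which $h\in\K(I)$ and the integrand of $Q$ is integrable. Let $(a,b)$ be a component of $\{h>0\}$. On $[a',b']\subset(a,b)$, with $f,f',f''$ evaluated at $h$, we have
\begin{multline*}
\int z^4fh'h'''=\Big[z^4fh'h''-\tfrac13z^4f'(h')^3\Big]_{a'}^{b'}-\int z^4f(h'')^2-\frac13\int z^4|f''|(h')^4\\
-4\int z^3z'fh'h''+\frac43\int z^3z'f'(h')^3 .
\end{multline*}
We have $0\le f\le1$ and $(f')^4/|f''|^3=\delta(h+\delta)/8\le C$. By Young's inequality, the sum of the four integral terms on the right is at most $C\int_a^b(1+(h')^2)$, with $C$ independent of $\delta$.

We turn to the boundary terms. If $a=X_-$, then $z$ vanishes near $a$. Otherwise $h(a)=h'(a)=0$, so $f'(h')^3\to0$ at $a$. In that case, the mean value theorem applied to $(h')^2$ provides points $a'\downarrow a$ with $h'h''(a')\ge0$. Similarly, either $z$ vanishes near $b$, or $h'(b)=0$ and there are points $b'\uparrow b$ with $h'h''(b')\le0$. Along these points, the upper limit of the bracket is nonpositive.

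Summing over the components, we get $Q(t)\le C\int_{I(t)}(1+(\pt_xh)^2)\le C$.

\smallskip\noindent
\textit{Step 3. Conclusion.} We let $j\to\infty$ and then $\delta\downarrow0$ in~\eqref{chain}. Since $\Gamma$ increases to $G$, monotone convergence gives $\int z^4G(h)(t_1)\le\int z^4G(h)(t_0)+C$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.dry}}\leavevmode

\noindent
\textit{Step 1. Positivity inside the support.} Take $\chi(x,u)=w(u)$ with $w\in C_c^\infty((0,M))$. Then $z(t)$ has compact support in $I(t)$ for every $t$. The entropy is finite at time $0$, because $h^0$ is continuous and positive in $I(0)$. By Proposition~\ref{p.entropy} it is finite at all times.

As $w$ is arbitrary and $G(0)=+\infty$, we get $h(t)>0$ almost everywhere on $\{0<U(t)<M\}$. This set is the interior of the convex hull of $\supp h(t)$, which proves the first assertion.

In case (RI) with $\alpha>\theta$, we have $p_\pm(t)>0$ for almost every $t$. At such times $X_\pm(t)\in\supp h(t)$, and so $\supp h(t)=\ov{I(t)}$.

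\smallskip\noindent
\textit{Step 2. Case \emph{(K)}.} Now $X_\pm$ are continuous. Choosing for $\chi$ a cut-off function of $x$ supported near a point $x_1$, we deduce from Proposition~\ref{p.entropy} that
\begin{equation}\label{persist}
h(x_1,t)>0\ \text{ and }\ x_1\in I(s)\text{ for all }s\in[t,t_1]\quad\Longrightarrow\quad x_1\in\supp h(t_1).
\end{equation}
Suppose that $h(t_1)$ vanishes on an interval $(a,b)\subset I(t_1)$, and pick $x_0\in(a,b)$. Since $h^0>0$ in $I(0)$, \eqref{persist} shows that $x_0\notin I(s)$ for some $s<t_1$. Let $t_0$ be the last such time. By symmetry we may assume that $X_+(t_0)=x_0$.

The function $g(t):=\min_{[t,t_1]}X_+$ is absolutely continuous and nondecreasing on $[t_0,t_1]$. It satisfies $g(t_0)=x_0$ and $g(t_1)\ge b$, and it is locally constant where $g<X_+$. Hence there is a set of times $t\in(t_0,t_1)$ of positive measure at which
\[
X_+(t)=g(t)\in(x_0,b),\qquad V_+(t)=\dot g(t)>0 .
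\]
We pick one of them at which Definition~\ref{def}(c) holds. Then $p_+^2/2\ge\alpha+R(V_+)/V_+>0$, so $h(x_1,t)>0$ for some $x_1\in(x_0,X_+(t))$. For $s\in[t,t_1]$ we have $X_-(s)<x_0<x_1<g(t)\le X_+(s)$. By~\eqref{persist}, $x_1\in\supp h(t_1)$. This contradicts $x_1\in(a,b)$.\qed

\section{Long time behaviour}\label{s.long}

Let $(h,X)$ be a global weak solution. We call a time $s>0$ \emph{regular} if Definition~\ref{def}(c) holds at $s$ and if~\eqref{EI} holds for all $t>s$. Almost every time is regular. We write $E(t)$, $\Psi(t)$ and $\D(t)$ for the values of these functionals along the solution. By~\eqref{EI} and~\eqref{A}, $\D\in L^1(0,\infty)$.

\subsection{Proof of Theorem~\ref{th.pin}}

By~\eqref{EI}, the total variation of $X_\pm$ on $[0,\infty)$ is at most $\Psi^0/\theta$. So $X_\pm$ converge, and $L_\infty\ge M/A$.

We choose regular times $s_j\to\infty$ such that $\D(s_j)\to0$. In case (K) we also require $V_\pm(s_j)\to0$, which is possible because $V_\pm\in L^1(0,\infty)$. Corollary~\ref{c.rigid} gives
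\[
p_\pm(s_j)\to p_\infty,\qquad\Psi(s_j)\to6M^2L_\infty^{-3}+\alpha L_\infty .
\]
Passing to the limit in Definition~\ref{def}(c), we obtain $p_\infty^2/2-\alpha\in\pt R(0)$, since the graph of $\pt R$ is closed.

For $t>s_j$, \eqref{pyth} and~\eqref{EI} yield
\[
E\big(h(t)-\pi_{I(t)}\big)\le\Psi(s_j)-6M^2L(t)^{-3}-\alpha L(t).
\]
We let $t\to\infty$ and then $j\to\infty$. The left hand side tends to $0$, and $\pi_{I(t)}$ converges in $H^1(\R)$ to the announced limit.\qed

\subsection{A bound on the energy by the dissipation}

\begin{lem}\label{l.ED}
Let $\nu:=3/(3+2\beta)<1$. There exists $C=C(n,M)$ such that every $h\in\K(I)$ of mass $M$ satisfies
\[
E(h)\le C\Big(p_+^{3/2}+L^\nu\,\D(h)^{(3+\nu)/(n+7)}\Big).
\]
\end{lem}

\begin{proof}
Let $\omega$ be given by Corollary~\ref{c.rigid} with $\eps=1$. If $\D(h)\le\omega M^{n+2}L^{-n-7}$, then $|h'|\le7M/L^2$ and $p_+\ge5M/L^2$. Hence $E(h)\le CL^{-3}\le Cp_+^{3/2}$.

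In the opposite case, Proposition~\ref{p.holder} shows that $K:=C\,\D(h)^{1/(n+2)}$ bounds both $[h']_\beta$ and $ML^{-2-\beta}$, for a suitable $C$. Therefore
\[
\ell_*:=\big(M^2/(LK^2)\big)^{1/(3+2\beta)}\le L .
\]
We divide $I$ into intervals $Q$ of equal length $\ell\in[\ell_*/2,\ell_*]$, and we set $M_Q:=\int_Qh$. The first third and the last third of $Q$ each contain a point where $h\le3M_Q/\ell$. By the mean value theorem, $|h'|\le9M_Q/\ell^2+K\ell^\beta$ on $Q$. Since $\sum M_Q^2\le M^2$, we find
\[
E(h)\le C\big(M^2\ell^{-3}+LK^2\ell^{2\beta}\big)\le C(LK^2)^\nu .
\]
The claim follows from the identity $2\nu/(n+2)=(3+\nu)/(n+7)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.spread}}

Here $\Psi=E$, the length $L$ is nondecreasing, and $R(V_\pm)$ is a constant multiple of $p_\pm^{q+2}$. We set
\[
\mathcal D(t):=\D(t)+p_+(t)^{q+2}+p_-(t)^{q+2},\qquad\ov E(t):=\sup_{s\ge t}E(s).
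\]
By~\eqref{EI}, $\ov E=E$ at regular times. Letting regular times decrease to $t$, we also get
\begin{equation}\label{tail}
\int_t^\infty\mathcal D\le C\,\ov E(t)\qquad\text{for every }t>0 .
\end{equation}

\smallskip\noindent
\textit{Step 1. Proof of \emph{(a)}.} For $k\ge0$ we define
\[
t_k:=2^k,\qquad\delta_k:=\big(\ov E(t_k)/t_k\big)^{1/(2q+4)}\le C,\qquad y_k:=\delta_kt_k^\gamma,\qquad Y_k:=\max(1,y_0,\dots,y_k).
\]
Since $(2q+1)\gamma=1$, we have $\ov E(t_k)=y_k^{2q+4}t_k^{-3\gamma}$. We claim that $(Y_k)$ is bounded.

By~\eqref{tail}, the mean of $\mathcal D$ over $(t_k,t_{k+1})$ is at most $C\delta_k^{2q+4}$. The law $V_\pm=\kappa p_\pm^q$ and H\"older's inequality give
\[
L(t_{k+1})-L(t_k)\le Ct_k\delta_k^{2q}=Cy_k^{2q}t_k^\gamma .
\]
Summing these bounds, we obtain
\begin{equation}\label{Lk}
L(t_{k+1})\le CY_k^{2q}t_k^\gamma .
\end{equation}

Next, pick a regular time $s\in(t_k,t_{k+1})$ with $\mathcal D(s)\le C\delta_k^{2q+4}$. Then $p_+(s)\le C\delta_k^2$. Also $\D(s)\le C\delta_k^{n+7}$, because $2q+4\ge n+7$ and $\delta_k\le C$. By Lemma~\ref{l.ED} and~\eqref{Lk},
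\[
\ov E(t_{k+1})\le E(s)\le C\delta_k^3\Big(1+\big(L(t_{k+1})\delta_k\big)^\nu\Big)\le C\,t_k^{-3\gamma}\,Y_k^{3+(2q+1)\nu}.
\]
Thus $y_{k+1}\le CY_k^{\varrho}$, where $\varrho:=(3+(2q+1)\nu)/(2q+4)$. As $\nu<1$, we have $\varrho<1$, and the claim follows by induction.

We conclude that for $t\ge1$
\begin{equation}\label{rates}
\ov E(t)\le Ct^{-3\gamma},\qquad L(t)\le Ct^\gamma .
\end{equation}
The lower bound on $L$ follows from the first of these estimates and~\eqref{pyth}.

\smallskip\noindent
\textit{Step 2. Motion of the contact points.} We now assume $q>(n+3)/2$, that is $(n+4)\gamma<1$. Fix $\eps\in(0,1)$, let $\omega$ be given by Corollary~\ref{c.rigid}, and define
\[
B:=\{s:\ \D(s)>\omega M^{n+2}L(s)^{-n-7}\},\qquad B_t:=B\cap(t,2t).
\]
By~\eqref{tail}, \eqref{rates} and Chebyshev's inequality, $|B_t|\le C\omega^{-1}t^{(n+4)\gamma}=o(t)$ as $t\to\infty$. H\"older's inequality then gives
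\begin{equation}\label{bad}
\int_{B_t}p_\pm^q\le C|B_t|^{2/(q+2)}\,t^{-3\gamma q/(q+2)}=o(t^\gamma).
\end{equation}
At regular times outside $B$, Corollary~\ref{c.rigid} yields $|L^2p_\pm-6M|\le\eps M$. At these times,
\[
\frac d{dt}L^{2q+1}=(2q+1)\kappa\sum_\pm(L^2p_\pm)^q=\Lambda+O(\eps),\qquad|V_+-V_-|\le C\eps L^{-2q}.
\]
We integrate over $(t,2t)$, using (a), and using~\eqref{bad} on $B_t$. Since $\eps$ is arbitrary, we get
\[
L(2t)^{2q+1}-L(t)^{2q+1}=\Lambda t+o(t),\qquad\int_t^{2t}|V_+-V_-|=o(t^\gamma).
\]
Summing over dyadic intervals gives $L(t)\sim(\Lambda t)^\gamma$ and $X_+(t)+X_-(t)=o(t^\gamma)$. This is the first assertion of (b).

\smallskip\noindent
\textit{Step 3. Convergence of the profile.} For large $t$, the interval $((1-\eps)t,t)$ contains a regular time $s\notin B$. By~\eqref{EI} and Corollary~\ref{c.rigid},
\[
E(t)\le E(s)\le(6+C\eps)M^2L(s)^{-3}.
\]
Step~2 gives $L(t)/L(s)\le(1-\eps)^{-\gamma}+o(1)$. Letting $t\to\infty$ and then $\eps\downarrow0$, we find that $\limsup L(t)^3E(t)\le6M^2$. By~\eqref{pyth},
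\[
L(t)^3\,E\big(h(t)-\pi_{I(t)}\big)\longrightarrow0 .
\]
After the change of variable $x=X_-(t)+L(t)y$, this is the convergence in $H^1(0,1)$ stated in (b).\qed

\begin{thebibliography}{99}

\bibitem{AD} G.~Alberti and A.~DeSimone. Quasistatic evolution of sessile drops and contact angle hysteresis. \emph{Arch. Ration. Mech. Anal.} 202 (2011), 295--348.

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e. \emph{Gradient flows in metric spaces and in the space of probability measures}. Second edition, Birkh\"auser, 2008.

\bibitem{BBD} E.~Beretta, M.~Bertsch and R.~Dal Passo. Nonnegative solutions of a fourth-order nonlinear degenerate parabolic equation. \emph{Arch. Ration. Mech. Anal.} 129 (1995), 175--200.

\bibitem{Be} F.~Bernis. Integral inequalities with applications to nonlinear degenerate parabolic equations. In \emph{Nonlinear problems in applied mathematics}, SIAM, 1996, 57--65.

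\bibitem{BF} F.~Bernis and A.~Friedman. Higher order nonlinear degenerate parabolic equations. \emph{J. Differential Equations} 83 (1990), 179--206.

\bibitem{BGK} M.~Bertsch, L.~Giacomelli and G.~Karali. Thin-film equations with ``partial wetting'' energy: existence of weak solutions. \emph{Phys. D} 209 (2005), 17--27.

\bibitem{CG} M.~Chiricotto and L.~Giacomelli. Weak solutions to thin-film equations with contact-line friction. \emph{Interfaces Free Bound.} 19 (2017), 243--271.

\bibitem{Du} E.~B. Dussan V. On the spreading of liquids on solid surfaces: static and dynamic contact lines. \emph{Annu. Rev. Fluid Mech.} 11 (1979), 371--400.

\bibitem{ED} P.~Ehrhard and S.~H. Davis. Non-isothermal spreading of liquid drops on horizontal plates. \emph{J. Fluid Mech.} 229 (1991), 365--388.

\bibitem{FKP1} W.~M. Feldman, I.~C. Kim and N.~Po\v z\'ar. On the geometry of rate independent droplet evolution. arXiv:2310.03656.

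\bibitem{FKP2} W.~M. Feldman, I.~C. Kim and N.~Po\v z\'ar. An obstacle approach to rate independent droplet evolution. arXiv:2410.06931.

\bibitem{GGP} L.~Giacomelli, M.~V. Gnann and D.~Peschka. Droplet motion with contact-line friction: long-time asymptotics in complete wetting. \emph{Proc. R. Soc. A} 479 (2023); arXiv:2302.03005.

\bibitem{GJL} P.~Gladbach, J.~Jansen and C.~Lienstromberg. Non-Newtonian thin-film equations: global existence of solutions, gradient-flow structure and guaranteed lift-off. Preprint, 2023.

\bibitem{GLN} M.~V. Gnann, C.~Lienstromberg and K.~Nik. Strong solutions and stability for a thin-film equation of shear-thinning fluids with contact line in partial wetting. arXiv:2604.22590.

\bibitem{Gr} H.~P. Greenspan. On the motion of a small viscous droplet that wets a surface. \emph{J. Fluid Mech.} 84 (1978), 125--143.

\bibitem{GK} N.~Grunewald and I.~Kim. A variational approach to a quasi-static droplet model. \emph{Calc. Var. Partial Differential Equations} 41 (2011), 1--19.

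\bibitem{Ho} L.~M. Hocking. Sliding and spreading of thin two-dimensional drops. \emph{Quart. J. Mech. Appl. Math.} 34 (1981), 37--55.

\bibitem{Kn} H.~Kn\"upfer. Well-posedness for the Navier slip thin-film equation in the case of partial wetting. \emph{Comm. Pure Appl. Math.} 64 (2011), 1263--1296.

\bibitem{Me} A.~Mellet. The thin film equation with non-zero contact angle: a singular perturbation approach. \emph{Comm. Partial Differential Equations} 40 (2015), 1--39.

\bibitem{MVZ} B.~Merlet, J.~Venel and A.~Zurek. Analysis of a one dimensional energy dissipating free boundary model with nonlinear boundary conditions. Existence of weak solutions. arXiv:2212.03642.

\bibitem{Ot} F.~Otto. Lubrication approximation with prescribed nonzero contact angle. \emph{Comm. Partial Differential Equations} 23 (1998), 2077--2164.

\bibitem{Pe} D.~Peschka. Variational approach to dynamic contact angles for thin films. \emph{Phys. Fluids} 30 (2018), 082115.

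\bibitem{PP} J.~W. Portegies and M.~A. Peletier. Well-posedness of a parabolic moving-boundary problem in the setting of Wasserstein gradient flows. \emph{Interfaces Free Bound.} 12 (2010), 121--150.

\bibitem{RE} W.~Ren and W.~E. Boundary conditions for the moving contact line problem. \emph{Phys. Fluids} 19 (2007), 022101.

\bibitem{Si} L.~Simon. Schauder estimates by scaling. \emph{Calc. Var. Partial Differential Equations} 5 (1997), 391--407.

\bibitem{TC} R.~Taranets and M.~Chugunova. Contact-point behaviour and uniqueness of weak solutions to the thin-film equation. arXiv:2612.00506.

\end{thebibliography}

\end{document}
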